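\documentclass[12pt]{article}

\usepackage{mathptmx}
\usepackage[margin=1in]{geometry}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}

\title{On Type~I singularities of the Navier-Stokes equations and ancient solutions: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

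\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Albritton and Barker: Type~I singularities of the Navier-Stokes equations exist precisely when some non-zero mild bounded ancient solution has bounded rescaled energies. The new step is the choice of the points at which to zoom in. We fix a scale and minimize a slightly tilted time function over the points where the velocity concentrates at that scale. This removes the need for the partial regularity theorem, for a first singular time, and for H\"older estimates.
\end{abstract}

\section{Introduction}

This paper concerns the passage between singular solutions and ancient solutions of the three-dimensional Navier-Stokes equations
\begin{equation}
\label{eq:nse}
\p_t v - \Delta v + \div (v \otimes v) + \nabla q = 0, \qquad \div v = 0.
\end{equation}
Koch, Nadirashvili, Seregin, and \v Sver\'ak~\cite{knss} showed that magnifying a singularity of the Cauchy problem produces a \emph{mild bounded ancient solution}, that is, a bounded solution of the integral form of~\eqref{eq:nse} which exists for all negative times. Seregin and \v Sver\'ak~\cite{ss} extended this to local solutions. Albritton and Barker~\cite[Theorem~1.1]{ab} then found that, in the Type~I class, the process can be reversed:

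\begin{theorem}[Albritton--Barker]
\label{thm:main}
Each of the following statements implies the other:
\begin{itemize}
\item Some suitable weak solution has a Type~I singular point.
\item Some mild bounded ancient solution $v \not\equiv 0$ satisfies $\bI < \infty$.
\end{itemize}
\end{theorem}

Our purpose is to give a simpler proof. The terminology is that of~\cite{ab}, and the two classes of solutions are recalled in Section~\ref{sec:prelim}. To a parabolic ball $Q' = Q(z,r) = B(x,r) \times \,]t-r^2,t[$ with center $z = (x,t)$, we attach the scale-invariant quantities
\begin{align*}
A(Q') &= \esssup_{t-r^2<s<t} \frac1r \int_{B(x,r)} |v(\cdot,s)|^2, &
C(Q') &= \frac{1}{r^2} \int_{Q'} |v|^3, \\
D(Q') &= \frac{1}{r^2} \int_{Q'} |q - [q]_{x,r}|^{\frac32}, &
E(Q') &= \frac1r \int_{Q'} |\nabla v|^2,
\end{align*}
where $[q]_{x,r}(s)$ is the mean of $q(\cdot,s)$ over $B(x,r)$. For an open set $\omega$, put
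\begin{equation*}
\bI(\omega) = \sup_{Q' \subset \omega} \, (A + C + D + E)(Q'), \qquad \bI = \bI(\R^3 \times \R_-),
\end{equation*}
where $\R_- = \,]-\infty,0[$. A point $z$ is \emph{singular} if $v \notin L^\infty(Q(z,r))$ for all small $r>0$. It is a \emph{Type~I} singular point if, in addition, $\bI(Q(z,r)) < \infty$ for some $r>0$.

Most of the machinery behind the proof in~\cite{ab} serves the forward direction, where the solution is rescaled around maxima of $|v|$. To find such maxima, one first isolates a cylinder in which $v$ is bounded near the sides and before the final time. This relies on the theorem of Caffarelli, Kohn, and Nirenberg~\cite{ckn} that the singular set has zero one-dimensional parabolic measure. One then invokes~\cite[Theorem~2.8]{ss}, which uses higher regularity near the sides to control the pressure, establishes uniform H\"older estimates so that the limit is non-zero, and shows that the limit is mild. A second route~\cite{ab2} also starts from partial regularity, and continues with a Bogovskii truncation and $L^\infty$ perturbation theory. Rescaling around the singular point itself is much easier, but the resulting ancient solution is unbounded; see~\cite[Theorem~1.4 and Remark~1.5]{seregin} for the half-space.

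We do not look for a region where $v$ is regular. Instead, we fix a small $r$ and consider the compact set of points $z$ with $C(Q(z,r)) \geq \epsilon$. We would like to zoom in on its earliest point, since no concentration precedes it. That point may lie on the lateral boundary, so we minimize $t + \sigma|x|$ in place of $t$. The pigeonhole principle provides a gap in the set within time $o(r)$ of the singularity. Starting from this gap, a slope $\sigma = o(r)$ keeps the minimizer in the interior, and such a slope disappears under parabolic rescaling. The limit therefore satisfies
\begin{equation}
\label{eq:goal}
C(Q(0,1)) \geq \epsilon \quad \text{and} \quad C(Q(z,1)) \leq \epsilon \ \text{ for all } z \in \R^3 \times \R_-.
\end{equation}
Both properties require only convergence in $L^3_{\rm loc}$. The first makes the limit non-zero, and the second makes it bounded, by an $\epsilon$-regularity criterion. A single local Duhamel formula completes the proof of that criterion and also shows that the limit is mild.

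As far as we know, this selection argument is new. Its ingredients have classical relatives: normalization by an integral quantity in bubbling analysis~\cite{struwe}, the conical penalty in Ekeland's principle~\cite{ekeland}, and Leray's epochs of regularity~\cite{leray} (see~\cite{leiren} for a local version obtained by pigeonholing). We claim no new idea in the reverse direction. We zoom out as in~\cite{ab} and, as Seregin did in the half-space~\cite[Section~6]{seregin}, use a criterion on the velocity alone in place of the persistence of singularities of Rusin and \v Sver\'ak~\cite{rs}. Thus, one criterion serves both directions.

All the auxiliary results, including the $\epsilon$-regularity criterion, are proved below. We take for granted only the Sobolev and Calder\'on-Zygmund inequalities, the Aubin-Lions lemma, basic facts about the Laplace and heat equations, and the smoothness of bounded mild solutions.

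\section{Preliminaries}
\label{sec:prelim}

This section contains the definitions and three tools of a standard kind. We abbreviate $B(r) = B(0,r)$, $Q(r) = Q(0,r)$, $B = B(1)$, and $Q = Q(1)$, and write $C(v,Q')$ when the solution must be specified. The letter $c$ denotes positive absolute constants, and $K$ denotes constants depending only on a bound $M$ for the rescaled energies. Both may change from line to line. We fix $\varphi \in C^\infty_0(B \times \,]-1,0])$ with $0 \leq \varphi \leq 1$ and $\varphi = 1$ on $Q(3/4)$.

\begin{definition}[Suitable weak solution]
A pair $(v,q)$ is a \emph{suitable weak solution} in $Q' = Q(z,r)$ if $v \in L^\infty_t L^2_x \cap L^2_t H^1_x(Q')$, $q \in L^{3/2}(Q')$, the equations~\eqref{eq:nse} hold in distributions, and
\begin{equation}
\label{eq:lei}
\int (\zeta |v|^2)(\cdot,s) + 2 \int_{t-r^2}^{s} \! \int \zeta |\nabla v|^2 \leq \int_{t-r^2}^{s} \! \int |v|^2 (\p_t + \Delta) \zeta + (|v|^2 + 2q)\, v \cdot \nabla \zeta
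\end{equation}
for every $0 \leq \zeta \in C^\infty_0(B(x,r) \times \,]t-r^2,t])$ and almost every $s \in \,]t-r^2,t[$. An \emph{ancient suitable weak solution} is a pair which is suitable in $Q(R)$ for every $R>0$.
\end{definition}

Suitability is preserved by restriction to smaller parabolic balls, by translation, and by the scaling $(v,q) \mapsto (\lambda v, \lambda^2 q)(\lambda x, \lambda^2 t)$. Subtracting a spatial mean from $q$ affects neither suitability nor $D$. We will also use the consequence
\begin{equation}
\label{eq:sobolev}
C(Q)^{\frac23} \leq c \norm{v}^2_{L^{10/3}(Q)} \leq c \, (A + E)(Q)
\end{equation}
of the H\"older and Sobolev inequalities.

\begin{definition}[Mild bounded ancient solution]
Let $\bP = {\rm Id} - \nabla \Delta^{-1} \div$ be the Leray projection. A bounded divergence-free field $v$ on $\R^3 \times \R_-$ is a \emph{mild bounded ancient solution} if
\begin{equation}
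\label{eq:mild}
v(t) = e^{(t-t_0)\Delta} v(t_0) - \int_{t_0}^t e^{(t-s)\Delta} \bP \div (v \otimes v)(s) \, ds \quad \text{for all } t_0 < t < 0.
\end{equation}
\end{definition}

Such a field is smooth~\cite[Proposition~4.1]{knss}. It solves~\eqref{eq:nse} classically, with a pressure that is unique up to a function of time, and so it satisfies~\eqref{eq:lei} with equality. If $\bI < \infty$, it is therefore an ancient suitable weak solution, once we normalize $[q]_{0,1} = 0$.

We begin with the usual compactness argument, cf.~\cite{lin}.

\begin{lemma}[Ancient limits]
\label{lem:limits}
Suppose that $(v^{(k)},q^{(k)})$ is suitable in $Q(k)$ with $\bI(Q(k)) \leq M$, for all large $k \in \N$. Then there is an ancient suitable weak solution $(u,p)$ with $\bI \leq M$ such that, along a subsequence, $v^{(k)} \to u$ in $L^3(Q(R))$ for every $R>0$.
\end{lemma}

\begin{proof}
Normalize $[q^{(k)}]_{0,1} = 0$, and fix $R \geq 1$. Then
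$|[q^{(k)}]_{0,R}| \leq c \norm{q^{(k)} - [q^{(k)}]_{0,R}}_{L^{3/2}(B)}$ at almost every time, so the bound on $D$ controls $q^{(k)}$ in $L^{3/2}(Q(R))$. On $Q(R)$, the velocities are bounded in $L^\infty_t L^2_x \cap L^2_t H^1_x$, and by~\eqref{eq:nse} their time derivatives are bounded in $L^{3/2}_t W^{-1,3/2}_x$. They are thus precompact in $L^2$ by the Aubin-Lions lemma, and in $L^3$ by~\eqref{eq:sobolev}.

Along a diagonal subsequence, we obtain on every $Q(R)$ that $v^{(k)} \to u$ in $L^3$, that $v^{(k)}(t) \to u(t)$ in $L^2$ for almost every $t$, and that $(\nabla v^{(k)}, q^{(k)}) \rightharpoonup (\nabla u, p)$ in $L^2 \times L^{3/2}$. The equations and the right-hand side of~\eqref{eq:lei} pass to the limit. The left-hand side of~\eqref{eq:lei} and each of $A,C,D,E$ are lower semicontinuous.
\end{proof}

Let $G$ be the heat kernel. The operator $e^{t\Delta} \bP$ is convolution with the Oseen kernel $\Gamma(\cdot,t) = G(\cdot,t)\, {\rm Id} + \int_t^\infty \nabla^2 G(\cdot,s) \, ds$. The Gaussian bounds on $G$ give
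\begin{equation}
\label{eq:kernel}
|\nabla^j G(x,t)| + |\nabla^j \Gamma(x,t)| \leq c \, (|x| + \sqrt t)^{-3-j}, \qquad j = 0,1.
\end{equation}
We set $\Gamma = 0$ for $t \leq 0$ and write $*$ for space-time convolution, so that, for a matrix field $F$,
\begin{equation*}
(\nabla \Gamma * F)(t) = \int_{-\infty}^t e^{(t-s)\Delta} \bP \div F(s) \, ds.
\end{equation*}
From~\eqref{eq:kernel}, the identity $\ell^{-4} = 4\int_\ell^\infty r^{-5} dr$ with $\ell = \max(|x|,\sqrt t)$, and Fubini's theorem, we get
\begin{equation}
\label{eq:potential}
(|\nabla \Gamma| * |F|)(z) \leq c \int_0^\infty \Big( \int_{Q(z,r)} |F| \Big) \frac{dr}{r^5}.
\end{equation}

\begin{lemma}[Local Duhamel formula]
\label{lem:duhamel}
If $(v,q)$ is suitable in $Q(R)$ and $\bI(Q(R)) \leq M$, then
\begin{equation}
\label{eq:duhamel}
\big| v + \nabla \Gamma * (\one_{Q(R)} \, v \otimes v) \big| \leq K/R \quad \text{a.e. in } Q(R/2).
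\end{equation}
Consequently, a bounded ancient suitable weak solution with $\bI \leq M$ is mild.
\end{lemma}

\begin{proof}
By scaling, let $R = 1$. On $\R^3 \times \,]-1,0[$, we have
\begin{gather*}
(\p_t - \Delta)(\varphi v) + \nabla (\varphi q) = f - \div (\varphi \, v \otimes v), \\
f = (\p_t \varphi - \Delta \varphi + v \cdot \nabla \varphi)\, v - 2 \nabla \varphi \cdot \nabla v + q \nabla \varphi.
\end{gather*}
Normalizing $[q]_{0,1} = 0$ gives $\norm{f}_{L^{3/2}(Q)} \leq K$. Every term in the equation is an $L^{3/2}$ function or a derivative of one, so we may apply $\bP$, which removes $\nabla(\varphi q)$. Since $\varphi v$ vanishes near $t=-1$, Duhamel's formula for the heat equation yields $\bP(\varphi v) = \Gamma * f - \nabla \Gamma * (\varphi \, v \otimes v)$. Also, $\varphi v - \bP(\varphi v) = \nabla \Delta^{-1} (v \cdot \nabla \varphi)$. Hence, almost everywhere in $Q(1/2)$,
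\begin{equation*}
v + \nabla \Gamma * (\one_Q \, v \otimes v) = \Gamma * f + \nabla \Gamma * \big( (\one_Q - \varphi) \, v \otimes v \big) + \nabla \Delta^{-1} (v \cdot \nabla \varphi).
\end{equation*}
The three densities on the right vanish in $Q(3/4)$. The kernels are therefore evaluated only at parabolic distance at least $1/4$ from their poles, where they are bounded. So the right-hand side is at most
$c \big( \norm{f}_{L^1(Q)} + \norm{v}_{L^2(Q)}^2 + \norm{v}_{L^\infty_t L^1_x(Q)} \big) \leq K$, which is~\eqref{eq:duhamel}.

Now let $v$ be bounded and ancient, with $\bI \leq M$. Then $\int_{Q(z,r)} |v|^2 \leq c \min ( \norm{v}_{L^\infty}^2 r^5, M r^3 )$, so $|\nabla \Gamma| * |v|^2$ is bounded on $\R^3 \times \R_-$ by~\eqref{eq:potential}. Letting $R \to \infty$ in~\eqref{eq:duhamel}, we find
\begin{equation*}
v = - \nabla \Gamma * (v \otimes v)
\end{equation*}
almost everywhere, and everywhere after modifying $v$ on a null set. Split the time integral at $t_0$. By Fubini's theorem and the semigroup property, the times before $t_0$ contribute $e^{(t-t_0)\Delta} v(t_0)$. This is~\eqref{eq:mild}.
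\end{proof}

The last tool is a known consequence of the one-scale criterion in~\cite{ckn,lin}, but Lemma~\ref{lem:duhamel} makes a direct proof short. The test function below goes back to~\cite{scheffer,ckn}, the iteration is modeled on Kukavica's~\cite{kukavica}, and the passage from Morrey decay to boundedness through a representation formula follows O'Leary~\cite{oleary}.

\begin{proposition}[Type~I $\epsilon$-regularity]
\label{pro:eps}
For every $M>0$, there is $\epsilon = \epsilon(M) > 0$ with the following property. If $(v,q)$ is suitable in $Q' = Q(z_0,R)$, $\bI(Q') \leq M$, and $C(Q') \leq \epsilon$, then
\begin{equation*}
|v| \leq K/R \quad \text{a.e. in } Q(z_0,R/2).
\end{equation*}
\end{proposition}

\begin{proof}
We may assume $Q' = Q$. Fix $z \in Q(1/2)$. For $0 < r \leq 1/2$, let $a(r) = C(Q(z,r))^{1/3}$ and $d(r) = D(Q(z,r))^{2/3}$. We claim that, for all $0 < \theta \leq 1/2$,
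\begin{align}
a(\theta r)^2 &\leq c \theta^2 a(r)^2 + c \theta^{-2} \big( a(r)^3 + a(r) d(r) \big), \label{eq:adecay} \\
d(\theta r) &\leq c \theta \, d(r) + c \theta^{-2} a(r)^2. \label{eq:ddecay}
\end{align}
To verify this, rescale $Q(z,r)$ to $Q$, normalize $[q]_{0,1} = 0$, and write $a = \norm{v}_{L^3(Q)}$, $d = \norm{q}_{L^{3/2}(Q)}$. The function $G(x,\theta^2 - t)$ solves the backward heat equation, so $\zeta = \theta^2 \varphi \, G(x, \theta^2 - t)$ satisfies
\begin{equation*}
\zeta \geq (c\theta)^{-1} \ \text{ in } Q(\theta), \qquad |(\p_t + \Delta) \zeta| \leq c \theta^2 \ \text{ and } \ |\nabla \zeta| \leq c \theta^{-2} \ \text{ in } Q.
\end{equation*}
Thus~\eqref{eq:lei} bounds $(A+E)(Q(\theta))$ by $c\theta^2 a^2 + c\theta^{-2}(a^3 + ad)$, and~\eqref{eq:sobolev}, rescaled, gives~\eqref{eq:adecay}. Next, write $q = q_1 + h$ with $q_1 = (-\Delta)^{-1} \div \div (\one_B \, v \otimes v)$. The Calder\'on-Zygmund inequality gives $\norm{q_1}_{L^{3/2}(Q)} \leq c a^2$. For almost every $t$, the function $h(\cdot,t)$ is harmonic in $B$, so its oscillation over $B(\theta)$ is at most $c \theta \norm{h(\cdot,t)}_{L^{3/2}(B)}$. Therefore $D(Q(\theta))^{2/3} \leq c \theta^{-4/3} a^2 + c \theta^{5/3} (d + a^2)$, which implies~\eqref{eq:ddecay}.

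Let $\Phi(r) = a(r) + \theta^{-4} d(r)$. Inserting $a \leq \Phi$ and $d \leq \theta^4 \Phi$ into~\eqref{eq:adecay} and~\eqref{eq:ddecay}, we see that
\begin{equation}
\label{eq:step}
\Phi(r) \leq \theta^7 \quad \Longrightarrow \quad \Phi(\theta r) \leq c \theta \, \Phi(r) \leq \theta^{\frac34} \Phi(r),
\end{equation}
where we now fix $\theta$ so that the last inequality holds. To start the iteration, let $0 < \rho \leq 1/4$. Using~\eqref{eq:ddecay} to pass from radius $1/2$ to radius $\rho$, we obtain
\begin{equation*}
\Phi(\rho) \leq \rho^{-\frac23} \epsilon^{\frac13} + c \theta^{-4} \big( \rho M^{\frac23} + \rho^{-2} \epsilon^{\frac23} \big).
\end{equation*}
Choose first $\rho$ and then $\epsilon$, depending only on $M$, to make this at most $\theta^7$. Then~\eqref{eq:step} gives $\Phi(\theta^j \rho) \leq \theta^{3j/4}$ for all $j \geq 0$, and hence $a(r) \leq K r^{3/4}$ for $0 < r \leq \rho$. By H\"older's inequality,
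\begin{equation*}
\int_{Q(z,r)} |v|^2 \leq c r^3 a(r)^2 \leq K r^{\frac92} \qquad (0 < r \leq \rho).
\end{equation*}
Since also $\int_Q |v|^2 \leq M$, estimates~\eqref{eq:duhamel} and~\eqref{eq:potential} show that, for almost every $z \in Q(1/2)$,
\begin{equation*}
|v(z)| \leq K + K \int_0^\rho r^{-\frac12} \, dr + c M \int_\rho^\infty r^{-5} \, dr \leq K. \qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In both directions, $M$ denotes the Type~I bound, and $\epsilon = \epsilon(M)$ comes from Proposition~\ref{pro:eps}.

\begin{proof}
\textbf{Forward direction.} After translating and rescaling, we have a suitable weak solution $(v,q)$ in $Q$ which is singular at the origin and satisfies $\bI(Q) \leq M$. For $0 < r \leq 1/2$, define
\begin{equation*}
S_r = \big\{ z \in \overline{Q(1/2)} : C(Q(z,r)) \geq \epsilon \big\}.
\end{equation*}
This set is compact, because $z \mapsto C(Q(z,r))$ is continuous. By Proposition~\ref{pro:eps}, it contains the origin.

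\emph{Step 1: A gap in time.} The function $g(t) = \norm{v(\cdot,t)}^2_{L^6(B)}$ is integrable on $]-1,0[$ by Sobolev's inequality. If $(x,t) \in S_r$, then interpolation between $L^2$ and $L^6$, the bound on $A$, and H\"older's inequality give
\begin{equation*}
\epsilon \leq \frac{1}{r^2} \int_{t-r^2}^t (Mr)^{\frac34} g^{\frac34} \leq \Big( \frac{M}{r} \int_{t-r^2}^t g \Big)^{\frac34}.
\end{equation*}
That is, with $\delta = \epsilon^{4/3}/M$,
\begin{equation}
\label{eq:cost}
\int_{t-r^2}^t g \geq \delta r \quad \text{whenever } (x,t) \in S_r.
\end{equation}
Fix an integer $k \geq 3$. For $N \in \N$, put $r = 1/(2k^5N)$ and divide $]-r/k^3,0[$ into $N$ equal intervals. Each has length $2k^2r^2$, and one of them, say $]T - 2k^2r^2, T[$, satisfies
\begin{equation*}
\int_{T-2k^2r^2}^T g \leq \frac1N \int_{-r/k^3}^0 g = 2k^5 r \int_{-r/k^3}^0 g.
\end{equation*}
The last integral tends to zero as $N \to \infty$. We fix $N$ so large that the right-hand side is less than $\delta r$. This determines $r = r_k$ and $T = T_k$, and by~\eqref{eq:cost},
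\begin{equation}
\label{eq:gap}
S_r \text{ has no point with } T - k^2r^2 \leq t \leq T.
\end{equation}

\emph{Step 2: Choice of the center.} Let $z_k = (x_k,t_k)$ minimize
\begin{equation*}
\psi(x,t) = t + \frac{r}{k^2} |x|
\end{equation*}
over the compact set $S_r \cap \{ t \geq T \}$. The origin is a competitor, so $\psi(z_k) \leq 0$. As $t_k \geq T \geq -r/k^3$, this forces $|x_k| \leq 1/k$. Since $k \geq 3$ and $r \leq 1/(2k^5)$, it follows that $Q(z_k,kr) \subset Q(1/2)$. We claim that
\begin{equation}
\label{eq:past}
C(Q(z,r)) < \epsilon \quad \text{for all } z = (x,t) \in Q(z_k,kr) \text{ with } t \leq t_k - r^2/k.
\end{equation}
Indeed, for such $z$,
\begin{equation*}
\psi(z) < t_k - \frac{r^2}{k} + \frac{r}{k^2} \big( |x_k| + kr \big) = \psi(z_k).
\end{equation*}
If $t \geq T$, then $z \notin S_r$ by minimality. If $t < T$, then $z \notin S_r$ by~\eqref{eq:gap}, because $t > t_k - k^2r^2 \geq T - k^2r^2$.

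\emph{Step 3: The limit.} The pairs
\begin{equation*}
(v^{(k)},q^{(k)})(x,t) = (r_k v, r_k^2 q)(x_k + r_k x, \, t_k + r_k^2 t)
\end{equation*}
are suitable in $Q(k)$, with $\bI(Q(k)) \leq M$. Lemma~\ref{lem:limits} provides an ancient limit $(u,p)$ with $\bI \leq M$. Since $z_k \in S_{r_k}$, we have $C(v^{(k)},Q) \geq \epsilon$. For each fixed $z \in \R^3 \times \R_-$, \eqref{eq:past} gives $C(v^{(k)},Q(z,1)) < \epsilon$ once $k$ is large. By the convergence in $L^3$, the limit $u$ satisfies~\eqref{eq:goal}.

In particular, $u \not\equiv 0$. Proposition~\ref{pro:eps} shows that $|u| \leq K$ in each $Q(z,1/2)$ with $z \in \R^3 \times \R_-$, and these balls cover $\R^3 \times \R_-$. Finally, $u$ is mild by Lemma~\ref{lem:duhamel}.

\medskip
\textbf{Reverse direction.} Let $v \not\equiv 0$ be a mild bounded ancient solution with $\bI \leq M$. Then
\begin{equation*}
C(v,Q(R)) > \epsilon \quad \text{for all large } R.
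\end{equation*}
Otherwise, Proposition~\ref{pro:eps} would give $|v| \leq K/R$ in $Q(R/2)$ for arbitrarily large $R$, and $v$ would vanish. Apply Lemma~\ref{lem:limits} to the pairs $(kv,k^2q)(kx,k^2t)$. The limit $(u,p)$ is suitable, satisfies $\bI \leq M$, and, along the subsequence,
\begin{equation*}
C(u,Q(r)) = \lim_{k \to \infty} C(v,Q(kr)) \geq \epsilon \quad \text{for every } r > 0.
\end{equation*}
If $u$ were essentially bounded in some $Q(r_0)$, the left-hand side would be $O(r^3)$ as $r \to 0$. Hence the origin is a Type~I singular point of $u$.
\end{proof}

We close with a comment on the scope of the argument.

\begin{remark}
Neither construction increases $M$, and the centers $z_k$ in the forward direction converge to the given singular point. The reverse direction applies to any non-zero ancient suitable weak solution with $\bI < \infty$, bounded or not. On the other hand, our forward direction uses the Type~I bound throughout. The longer arguments of~\cite{ss,ab2} also extract a mild bounded ancient solution from a singularity which is not of Type~I. That statement is not part of Theorem~\ref{thm:main}, and we do not recover it.
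\end{remark}

\begin{thebibliography}{99}

\bibitem{ab}
D.~Albritton and T.~Barker.
On local Type~I singularities of the Navier-Stokes equations and Liouville theorems.
\emph{J. Math. Fluid Mech.} 21 (2019), Paper No.~43. arXiv:1811.00502.

\bibitem{ab2}
D.~Albritton and T.~Barker.
Localised necessary conditions for singularity formation in the Navier-Stokes equations with curved boundary.
\emph{J. Differential Equations} 269 (2020), 7529--7573. arXiv:1811.00507.

\bibitem{ckn}
L.~Caffarelli, R.~Kohn, and L.~Nirenberg.
Partial regularity of suitable weak solutions of the Navier-Stokes equations.
\emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.

\bibitem{ekeland}
I.~Ekeland.
On the variational principle.
\emph{J. Math. Anal. Appl.} 47 (1974), 324--353.

\bibitem{knss}
G.~Koch, N.~Nadirashvili, G.~Seregin, and V.~\v Sver\'ak.
Liouville theorems for the Navier-Stokes equations and applications.
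\emph{Acta Math.} 203 (2009), 83--105. arXiv:0709.3599.

\bibitem{kukavica}
I.~Kukavica.
On partial regularity for the Navier-Stokes equations.
\emph{Discrete Contin. Dyn. Syst.} 21 (2008), 717--728.

\bibitem{leiren}
Z.~Lei and X.~Ren.
Quantitative partial regularity of the Navier-Stokes equations and applications.
arXiv:2210.01783.

\bibitem{leray}
J.~Leray.
Sur le mouvement d'un liquide visqueux emplissant l'espace.
\emph{Acta Math.} 63 (1934), 193--248.

\bibitem{lin}
F.~Lin.
A new proof of the Caffarelli-Kohn-Nirenberg theorem.
\emph{Comm. Pure Appl. Math.} 51 (1998), 241--257.

\bibitem{oleary}
M.~O'Leary.
Conditions for the local boundedness of solutions of the Navier-Stokes system in three dimensions.
\emph{Comm. Partial Differential Equations} 28 (2003), 617--636.

\bibitem{rs}
W.~Rusin and V.~\v Sver\'ak.
Minimal initial data for potential Navier-Stokes singularities.
\emph{J. Funct. Anal.} 260 (2011), 879--891.

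\bibitem{scheffer}
V.~Scheffer.
Hausdorff measure and the Navier-Stokes equations.
\emph{Comm. Math. Phys.} 55 (1977), 97--112.

\bibitem{seregin}
G.~Seregin.
On Type~I blowups of suitable weak solutions to Navier-Stokes equations near boundary.
arXiv:1901.08842.

\bibitem{ss}
G.~Seregin and V.~\v Sver\'ak.
On Type~I singularities of the local axi-symmetric solutions of the Navier-Stokes equations.
\emph{Comm. Partial Differential Equations} 34 (2009), 171--201. arXiv:0804.1803.

\bibitem{struwe}
M.~Struwe.
On the evolution of harmonic mappings of Riemannian surfaces.
\emph{Comment. Math. Helv.} 60 (1985), 558--581.

\end{thebibliography}

\end{document}
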